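\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\title[Doubly critical nonuniqueness by the maximum principle]{Nonuniqueness for the Doubly Critical Semilinear Heat Equation by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Torebek recently proved that for $p=1+2/N$ the equation
$u_t-\Delta u=|u|^{p-1}u$ has a positive solution on $\R^N$ with zero initial
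trace in $L^1$ and mass asymptotic to $C_N(\log(1/t))^{-N/2}$. His proof is a
Lyapunov--Perron construction in Gaussian weighted spaces. We give a short proof
of the full theorem, sharp constants included, from the maximum principle and
compactness. It rests on one observation: for a solution with Gaussian data, the
quotient of the solution by the heat kernel is largest at the origin.

We also give short proofs of the two companion results. Uniqueness up to scaling
in the Gaussian class is obtained without a sign condition. Nonuniqueness and
loss of positivity on bounded domains, which answer two questions of Brezis and
Cazenave, follow from one explicit barrier.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge1$, $p=1+2/N$ and $F(s)=|s|^{p-1}s$. We study the equation
\begin{equation}\label{eq:main}
 u_t-\Delta u=F(u)\qquad\text{in }(0,T)\times D,
\end{equation}
where $D$ is either $\R^N$ or a bounded domain $\Omega$ of class $C^{2,\alpha}$,
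$0<\alpha<1$. In the second case we require $u=0$ on $\partial\Omega$. On $\R^N$
the scaling
\[
 u_\lambda(t,x):=\lambda^Nu(\lambda^2t,\lambda x),\qquad\lambda>0,
\]
preserves both the equation and the $L^1$ norm. This is the \emph{doubly
critical} case of Brezis and Cazenave, which is not covered by the Lebesgue space
theory of \cite{W80,BC}.

Open Problems~3 and~4 of \cite[Section~7.5]{BC} ask whether an $L^1$ datum can
have two solutions, and whether a nonnegative datum can have a solution that
takes negative values. On $\R^N$, Miyamoto \cite{Mi} proved uniqueness among
solutions for which $t^{N/2}(\log(1/t))^\ell\|u(t)\|_\infty$ stays bounded as
$t\downarrow0$, provided that $\ell>N/2$. He asked about the case $\ell=N/2$ and
about solutions outside these classes \cite[Remark~1.6]{Mi}.

Torebek \cite{To} settled all of these questions by constructing a positive
solution that starts from zero. For a range of larger exponents such a solution
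had been found by Haraux and Weissler \cite{HW}. Theirs is self-similar, which is
impossible here because a self-similar solution has constant $L^1$ norm. The
purpose of this paper is to give an elementary proof of Torebek's theorem and of
its consequences. No result of \cite{To} is used.

\medskip\noindent\emph{Notion of solution.}
Let $S_D(t)$ be the heat semigroup on $D$, so that $S_{\R^N}(t)=e^{t\Delta}$ is
convolution with
\[
 G_t(x):=(4\pi t)^{-N/2}e^{-|x|^2/(4t)}.
\]
The following definition combines the requirements of \cite{BC} and \cite{Mi}.

\begin{definition}\label{def:sol}
A \emph{solution on $[0,T]$ with datum $u_0$} is a function
$u\in C([0,T];L^1(D))$ with $u(0)=u_0$ that has the following properties. For
every $s\in(0,T)$ it is a bounded classical solution of \eqref{eq:main} on
$[s,T]\times D$, continuous up to $\partial D$ and zero there. Moreover,
$F(u)\in L^1((0,T)\times D)$ and
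\begin{equation}\label{eq:mild}
 u(t)=S_D(t)u_0+\int_0^tS_D(t-s)F(u(s))\,ds\qquad(0<t\le T).
\end{equation}
\end{definition}

\subsection{Main results}

Put $L(t):=\log(1/t)$, $T_*:=e^{-2}$ and
\[
 C_N:=(2\pi N)^{N/2}p^{N^2/4},\qquad
 c_N:=(4\pi)^{-N/2}C_N=(N/2)^{N/2}p^{N^2/4}.
\]
The main theorem is \cite[Theorem~1.2]{To}, here with the exponent $1/4$ in the
Gaussian bound.

\begin{theorem}[The zero-trace solution]\label{thm:whole}
On $\R^N$ there is a solution $U$ on $[0,1]$ with datum $0$ such that
\begin{equation}\label{eq:gauss}
 0<U(t,x)\le U(t,0)\,e^{-|x|^2/(4t)}\le G_t(x)\qquad(0<t\le1,\ x\in\R^N)
\end{equation}
and, as $t\downarrow0$,
\begin{equation}\label{eq:asymp}
 \|U(t)\|_1\sim C_NL(t)^{-N/2},\qquad
 \|U(t)\|_\infty=U(t,0)\sim c_Nt^{-N/2}L(t)^{-N/2}.
\end{equation}
In particular, there are $c,C>0$ such that for $0<t\le T_*$
\begin{equation}\label{eq:bounds}
 cL(t)^{-N/2}\le\|U(t)\|_1\le CL(t)^{-N/2},\qquad
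 U(t,x)\le Ct^{-N/2}L(t)^{-N/2}e^{-|x|^2/(4t)}.
\end{equation}
The quantity $t^{N/2}L(t)^\ell\|U(t)\|_\infty$ is bounded on $(0,T_*]$ if
$\ell=N/2$, and tends to infinity as $t\downarrow0$ if $\ell>N/2$.
\end{theorem}

\begin{remark}[Miyamoto's questions]
Since $0$ is also a solution, the last assertion answers both of Miyamoto's
questions. The mass of $U$ is strictly increasing, so the rescalings $U_\lambda$,
$0<\lambda\le1$, are pairwise distinct positive solutions with datum $0$.
\end{remark}

The next result is the rigidity theorem \cite[Theorem~1.5]{To}, stated in the
original variables and without the assumption that the solution has one sign.

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $u\not\equiv0$ be a classical solution of \eqref{eq:main} in
$(0,1)\times\R^N$ such that
\begin{equation}\label{eq:class}
 |u(t,x)|\le\varepsilon(t)\,t^{-N/2}e^{-c|x|^2/t},
\end{equation}
where $c>0$, and $\varepsilon$ is bounded and tends to $0$ as $t\downarrow0$.
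After replacing $u$ by $-u$ if necessary, $u$ is positive and there is
$\lambda>0$ such that $u=U_\lambda$ for $0<t<\min\{1,\lambda^{-2}\}$. For small
$t$ its mass $a(t):=\int u(t)$ satisfies
\begin{equation}\label{eq:rate}
 a=C_NL^{-N/2}\Bigl[1+O\Bigl(\frac{\log L}{L}\Bigr)\Bigr],\qquad
 \Bigl|\frac{u(t,x)}{G_t(x)}-a(t)\Bigr|\le Ca(t)^p\Bigl(1+\frac{|x|^2}t\Bigr).
\end{equation}
\end{theorem}

The last result is \cite[Theorem~1.8]{To}.

\begin{theorem}[Bounded data and signed cores]\label{thm:cores}
Let $u_0\in L^\infty(\Omega)$, let $x_1,\dots,x_k\in\Omega$, $k\ge1$, and let
$\sigma_1,\dots,\sigma_k\in\{-1,1\}$. Suppose that $d>0$ satisfies
$\operatorname{dist}(x_j,\partial\Omega)\ge d$ and $|x_i-x_j|\ge2d$ for $i\ne j$.
There is $T\in(0,T_*]$, depending only on $N$, $k$, $d$ and $\|u_0\|_\infty$, for
which the Dirichlet problem has two solutions $V$ and $u$ on $[0,T]$ with datum
$u_0$ and with the following properties.
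\begin{enumerate}[label=\textup{(\roman*)}]
\item $V$ is bounded, and $V\ge0$ if $u_0\ge0$.
\item $\|u(t)-V(t)\|_\infty\le Ct^{-N/2}L(t)^{-N/2}$ and
$\|u(t)-V(t)\|_1\le CL(t)^{-N/2}$ for $0<t\le T$.
\item $u(t,x_j)-V(t,x_j)\sim\sigma_jc_Nt^{-N/2}L(t)^{-N/2}$ as $t\downarrow0$,
for each $j$.
\item If $\sigma_j=-1$, then $u(t,x_j)<0$ for all small $t>0$.
\end{enumerate}
Different sets $\{(x_j,\sigma_j)\}$ give different solutions $u$.
\end{theorem}

\begin{remark}[The questions of Brezis and Cazenave]
By (iii) every bounded datum has more than one solution, and by (iv) every
bounded nonnegative datum has a solution that takes negative values. If $k=1$ and
$x_1$ ranges over a compact subset of $\Omega$, a single $d$ suffices. This gives
uncountably many solutions on a common time interval.
\end{remark}

\subsection{Ideas of the proofs}

Solve the equation forward from $\delta G_1$, with $\delta$ small. The operator
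$2t\partial_{x_1}+x_1$ commutes with the heat operator and annihilates $G_t$.
Applied to the nonlinear term it leaves an error of one sign. The maximum
principle then shows that $u/G_t$ is largest at the origin, so one number, the
height $h(t)=u(t,0)/G_t(0)$, controls the whole solution. We stop when $h$
reaches $1$, rescale that time to $t=1$, and let $\delta\to0$. The limit is $U$.

The asymptotics are derived afterwards. The height $h$ and the mass $m$ of $U$
are asymptotically equal. Since $U\le hG_t$, this says that $U$ is close to
$hG_t$ in $L^1$. The mass identity $m'=\int U^p$ then becomes
$tm'\sim\kappa m^p$ with an explicit $\kappa$, and integration gives
\eqref{eq:asymp}.

On a bounded domain we add translates of $\pm U$ to $V$. Adding and subtracting
one explicit bounded function turns this sum into an ordered pair of a
supersolution and a subsolution.

\medskip\noindent\emph{Organization of the paper.}
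Theorem~\ref{thm:whole} is proved in Sections~\ref{sec:gauss}--\ref{sec:mass},
Theorem~\ref{thm:rigid} in Section~\ref{sec:rigid}, and Theorem~\ref{thm:cores}
in Section~\ref{sec:local}. Section~\ref{sec:remarks} compares the argument with
earlier work and gives the sources of its ideas. The appendix states the textbook
facts (A1)--(A3) on bounded solutions that we use.

\section{The zero-trace solution on \texorpdfstring{$\R^N$}{the whole space}}

\subsection{Solutions with Gaussian data}\label{sec:gauss}

Because $N(p-1)/2=1$, we have
\begin{equation}\label{eq:G}
 G_t^{p-1}\le\frac1{4\pi t},\qquad
 \int_{\R^N}G_t^p=\frac\kappa t,\qquad \kappa:=\frac1{4\pi p^{N/2}},\qquad
 C_N=\Bigl(\frac{2\kappa}N\Bigr)^{-N/2}.
\end{equation}
For a solution $u\ge0$ we define its \emph{mass} and its \emph{height} by
\[
 m(t):=\int_{\R^N}u(t,x)\,dx,\qquad h(t):=\frac{u(t,0)}{G_t(0)}.
\]
Suppose that $r\,u(r,\cdot)^{p-1}\le\eta$ for $s\le r\le t$, where $s>0$. Then
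$u$ is a bounded supersolution and $r^{-\eta}u$ is a bounded subsolution of the
heat equation. By (A2),
\begin{equation}\label{eq:sandwich}
 e^{(t-s)\Delta}u(s)\le u(t)\le(t/s)^\eta\,e^{(t-s)\Delta}u(s).
\end{equation}
On a time interval where $u(t)\le G_t$ we may take $\eta=1$. On such an interval,
integration of Duhamel's formula in $x$ also gives
\begin{equation}\label{eq:massid}
 m'(t)=\int_{\R^N}u(t,x)^p\,dx.
\end{equation}

\begin{lemma}[The quotient is largest at the origin]\label{lem:key}
Let $\delta>0$, and let $u$ be the maximal solution on $[1,T_{\max})$ with
$u(1)=\delta G_1$. Then $u$ is radial and
\[
 \delta G_t\le u(t)\le h(t)G_t\qquad(1\le t<T_{\max}).
\]
\end{lemma}

\begin{proof}
Fix $T<T_{\max}$. By uniqueness and comparison, $u$ is radial and nonnegative. By
\eqref{eq:sandwich}, $\delta G_t\le u(t)\le CG_t$ on $[1,T]$. Being positive, $u$
is smooth for $t>1$. The formula
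$\nabla u(t)=\delta\nabla G_t+\int_1^t\nabla e^{(t-s)\Delta}u(s)^p\,ds$ shows
that $\nabla u$ is bounded and continuous on $[1,T]\times\R^N$. Hence so is
\[
 J:=2t\,u_{x_1}+x_1u=2t\,G_t\,\partial_{x_1}(u/G_t).
\]
This function vanishes at $t=1$, and by symmetry it vanishes on $\{x_1=0\}$. For
$x_1>0$,
\[
 J_t-\Delta J=2t\,(u^p)_{x_1}+x_1u^p
 =pu^{p-1}J-(p-1)x_1u^p\le pu^{p-1}J.
\]
The maximum principle (A2) in the half-space gives $J\le0$ for $x_1>0$. Thus the
radial function $u(t)/G_t$ is nonincreasing in $|x|$.
\end{proof}

\subsection{The exit time and the limit solution}

\begin{proposition}\label{prop:limit}
There is a radial classical solution $U$ of \eqref{eq:main} on $(0,1]\times\R^N$
that satisfies \eqref{eq:gauss}.
\end{proposition}

\begin{proof}
Let $0<\delta<1$ and let $u$ be as in Lemma~\ref{lem:key}. Its height is
continuous and $h(1)=\delta$. Suppose that $h<1$ on $[1,T_{\max})$. Then
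$u(t)\le G_t$, so $T_{\max}=\infty$ and $m\le1$. But \eqref{eq:massid} and
$u(t)\ge\delta G_t$ give $m'\ge\kappa\delta^p/t$, so that $m$ is unbounded. This
contradiction shows that there is a first time $T_\delta$ with $h(T_\delta)=1$.

On $[1,T_\delta]$ we have $u(t)\le G_t$. Hence \eqref{eq:sandwich} with
$s=\eta=1$ gives $1=h(T_\delta)\le\delta T_\delta$. The rescaled solution
\[
 U^\delta(t,x):=T_\delta^{N/2}u\bigl(T_\delta t,\sqrt{T_\delta}\,x\bigr)
\]
is therefore defined for $\delta\le t\le1$. The heat kernel is invariant under
this scaling, so
\[
 0\le U^\delta(t,x)\le U^\delta(t,0)\,e^{-|x|^2/(4t)}\le G_t(x),\qquad
 U^\delta(1,0)=G_1(0).
\]
By (A3), along a sequence $\delta\to0$ these functions converge locally uniformly
on $(0,1]\times\R^N$ to a classical solution $U$, which inherits the displayed
properties. Since $U(1,0)>0$, the upper bound in \eqref{eq:sandwich} shows that
$U(s)\not\equiv0$ for every $s$. The lower bound then gives $U>0$.
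\end{proof}

\subsection{The mass law: proof of Theorem~\ref{thm:whole}}\label{sec:mass}

From now on $U$ is the solution of Proposition~\ref{prop:limit}, and $m$ and $h$
are its mass and height. We have $U(t)\le h(t)G_t$ and $0<m\le h\le1$. By
\eqref{eq:massid}, $m$ is strictly increasing.

\begin{proof}[Proof of Theorem~\ref{thm:whole}]
\textbf{Step 1: the initial trace is zero.}
Let $m_0:=\lim_{s\downarrow0}m(s)$. Since $0\le U(s)\le G_s$, the mass of $U(s)$
concentrates at the origin, and $e^{(t-s)\Delta}U(s)\to m_0G_t$ as
$s\downarrow0$. By \eqref{eq:sandwich}, $U(t)\ge m_0G_t$, and so
$m'\ge\kappa m_0^p/t$. As $\int_0^1m'\le1$, this forces $m_0=0$.

Together with dominated convergence at positive times, this shows that
$U\in C([0,1];L^1)$ with $U(0)=0$. Also $\int_0^1\!\int U^p=m(1)<\infty$. Letting
$s\downarrow0$ in Duhamel's formula on $[s,t]$, we obtain \eqref{eq:mild} with
$u_0=0$, both pointwise and in $L^1$. Thus $U$ is a solution with datum $0$.

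\medskip
\textbf{Step 2: height and mass are asymptotically equal.}
Let $0<\gamma<1$ and $\eta(t):=\sup_{r\le t}h(r)^{p-1}\le1$. Apply
\eqref{eq:sandwich} at $x=0$ with $s=\gamma t$. Since
$e^{(t-s)\Delta}U(s)\le G_{t-s}(0)\,m(s)$ and $m(s)\le m(t)$, we get
\begin{equation}\label{eq:hm}
 m(t)\le h(t)\le\gamma^{-\eta(t)}(1-\gamma)^{-N/2}\,m(t).
\end{equation}
The choice $\gamma=1/2$ gives $h\le Cm$. By Step~1, $h(t)\to0$ and therefore
$\eta(t)\to0$ as $t\downarrow0$. Now \eqref{eq:hm} gives
$\limsup_{t\downarrow0}h/m\le(1-\gamma)^{-N/2}$ for every $\gamma$. Hence
$h\sim m$.

\medskip
\textbf{Step 3: the differential equation for the mass.}
From $0\le U\le hG_t$ and \eqref{eq:G},
\[
 0\le(hG_t)^p-U^p\le\frac{p\,h^{p-1}}{4\pi t}\,(hG_t-U).
\]
Integrating in $x$ and using \eqref{eq:massid}, we find
\begin{equation}\label{eq:ode}
 0\le\kappa h^p-tm'\le\frac p{4\pi}\,h^{p-1}(h-m).
\end{equation}
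By Step~2, $tm'/m^p\to\kappa$. In terms of the variable $L=\log(1/t)$ this reads
\begin{equation}\label{eq:odeL}
 \frac d{dL}\,m^{-2/N}=\frac2N\,\frac{tm'}{m^p}\longrightarrow\frac{2\kappa}N
 \qquad(L\to\infty).
\end{equation}
Thus $m^{-2/N}\sim(2\kappa/N)L$, that is, $h\sim m\sim C_NL^{-N/2}$. Since
$\|U(t)\|_\infty=U(t,0)=(4\pi t)^{-N/2}h(t)$, this is \eqref{eq:asymp}.

The functions $mL^{N/2}$ and $hL^{N/2}$ are continuous and positive on $(0,T_*]$
and have a positive limit at $0$. This gives \eqref{eq:bounds} and the last
assertion of the theorem.
\end{proof}

\subsection{Rigidity: proof of Theorem~\ref{thm:rigid}}\label{sec:rigid}

This subsection is not needed for the other two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
\textbf{Step 1: matching the mass.}
Let $t_*>0$ be small. Changing the sign of $u$ if necessary, assume that
$\mu:=\int u(t_*)\ge0$. By \eqref{eq:class}, $\mu\to0$ as $t_*\downarrow0$. If
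$\mu>0$, choose $\lambda$ with $m(\lambda^2t_*)=\mu$ and put
$\tilde u:=U_\lambda$. If $\mu=0$, put $\tilde u:=0$. Since $h\le Cm$, in both
cases $0\le\tilde u(t)\le C\mu G_t$ for $t\le t_*$.

The difference $w:=u-\tilde u$ satisfies $\int w(t_*)=0$, and $\|w(t)\|_1\to0$ as
$t\downarrow0$. It solves $w_t-\Delta w=qw$ with
$0\le q\le p\max\{|u|,\tilde u\}^{p-1}$. The Gaussian bounds on $u$ and
$\tilde u$ give
\[
 \bigl(t+\sqrt t\,|x|\bigr)\,q(t,x)\le\omega\qquad(0<t\le t_*),
\]
where $\omega=\omega(t_*)\to0$ as $t_*\downarrow0$.

\medskip
\textbf{Step 2: the difference vanishes.}
For $0<s<t$ and $y\in\R^N$,
\[
 \|G_{t-s}(\cdot-y)-G_t\|_1\le C\,\frac{\sqrt s+|y|}{\sqrt t}.
\]
For $s\le t/2$ this follows from $\|\nabla G_r\|_1\le Cr^{-1/2}$ and
$\|\partial_rG_r\|_1\le Cr^{-1}$. For $s>t/2$ it holds because the left side is
at most $2$. Put $M(t):=\int w(t)$, so that $M'=\int qw$. Duhamel's formula on
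$[t_0,t]$ gives
\[
 w(t)-M(t)G_t=e^{(t-t_0)\Delta}w(t_0)-M(t_0)G_t
 +\int_{t_0}^t\!\!\int\bigl[G_{t-s}(\cdot-y)-G_t\bigr](qw)(s,y)\,dy\,ds.
\]
Take $L^1$ norms and let $t_0\downarrow0$. Estimating $M(t)$ from $M(t_*)=0$, we
obtain
\[
 \|w(t)\|_1\le\omega\int_t^{t_*}\|w(s)\|_1\frac{ds}s
 +C\omega\int_0^t\|w(s)\|_1\frac{ds}{\sqrt{st}}.
\]
The finite number $n:=\sup_{0<t\le t_*}t^{1/4}\|w(t)\|_1$ therefore satisfies
$n\le4(1+C)\omega n$. If $t_*$ is small enough, then $n=0$. By uniqueness of
bounded solutions, $u=\tilde u$ as long as both are defined. Since
$u\not\equiv0$, it follows that $\tilde u=U_\lambda$. By comparison and
\eqref{eq:sandwich}, $u>0$ on all of $(0,1)\times\R^N$.

\medskip
\textbf{Step 3: the rates.}
By scaling, it is enough to prove \eqref{eq:rate} for $U$. Fix $t$ and put
$b(s):=[e^{(t-s)\Delta}U(s)^p](0)/G_t(0)$, so that $h(t)=\int_0^tb(s)\,ds$. From
$G_s^p=(\kappa/s)G_{s/p}$, $t-s+s/p\ge t/p$ and $h(s)\le Cm(t)$ we get
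$b(s)\le Cm(t)^p/s$. If $f\ge0$ is even, then
\[
 e^{r\Delta}f(x)=e^{-|x|^2/(4r)}\int G_r(y)\cosh\Bigl(\frac{x\cdot y}{2r}\Bigr)f(y)\,dy
 \ge e^{-|x|^2/(4r)}\,e^{r\Delta}f(0).
\]
Using this in \eqref{eq:mild} with $f=U(s)^p$ and $r=t-s$, we obtain
\[
 0\le h(t)-\frac{U(t,x)}{G_t(x)}
 \le\int_0^t\Bigl[1-\exp\Bigl(-\frac{s|x|^2}{4t(t-s)}\Bigr)\Bigr]b(s)\,ds
 \le Cm(t)^p\Bigl(1+\frac{|x|^2}t\Bigr).
\]
The last step holds because the bracket is at most $(2s/t)(1+|x|^2/t)$, as one
sees by treating $s\le t/2$ and $s>t/2$ separately. Multiplying by $G_t$ and
integrating gives $0\le h-m\le Cm^p$. This proves the second estimate in
\eqref{eq:rate}. By \eqref{eq:ode}, the derivative in \eqref{eq:odeL} is then
$2\kappa/N+O(1/L)$, and integration gives the first estimate.
\end{proof}

\section{Localization over bounded backgrounds}\label{sec:local}

\subsection{An explicit barrier}

Let $V$ be the bounded solution with datum $u_0$. By comparison with spatially
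constant solutions, $|V|\le K:=\|u_0\|_\infty+1$ on a time interval that depends
only on $N$ and $K$. Comparison also gives $V\ge0$ if $u_0\ge0$. Define
\[
 U_j(t,x):=U(t,x-x_j),\qquad g_j(t,x):=e^{-|x-x_j|^2/(4Nt)},
\]
\[
 Z:=V+\sum_{j=1}^k\sigma_jU_j,\qquad \phi:=\sqrt t+\sum_{j=1}^kg_j.
\]

\begin{lemma}\label{lem:barrier}
There is $T\in(0,T_*]$, depending only on $N$, $k$, $d$ and $K$, such that
$Z+\phi$ is a supersolution and $Z-\phi$ is a subsolution of \eqref{eq:main} in
$(0,T]\times\Omega$, and $Z-\phi\le0\le Z+\phi$ on $(0,T]\times\partial\Omega$.
\end{lemma}

\begin{proof}
We compute
\[
 (\partial_t-\Delta)g_j
 =\Bigl(\frac1{2t}+\frac{(N-1)|x-x_j|^2}{4N^2t^2}\Bigr)g_j,
 \qquad\text{hence}\qquad\phi_t-\Delta\phi\ge\frac\phi{2t}.
\]
Take $T$ so small that $G_t(x)\le\sqrt t/k$ for $|x|\ge d$ and $t\le T$. On
$\partial\Omega$ we then have $|Z|\le\sqrt t\le\phi$, which is the boundary
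condition.

Fix $(t,x)\in(0,T]\times\Omega$ and let $x_j$ be a core nearest to $x$. For
$i\ne j$ we have $|x-x_i|\ge d$, so $U_i\le1/k$. Therefore
$Z\pm\phi=\sigma_jU_j+B_\pm$ with $|B_\pm|\le K+k+2$. Since
$Z_t-\Delta Z=F(V)+\sum_iF(\sigma_iU_i)$, the mean value theorem gives
\[
 \bigl|F(Z\pm\phi)-(Z_t-\Delta Z)\bigr|
 \le\bigl|F(\sigma_jU_j+B_\pm)-F(\sigma_jU_j)\bigr|+K^p+1
 \le C\bigl(1+U_j^{p-1}\bigr),
\]
with $C=C(N,k,K)$. Now $1\le\sqrt t\,\phi/t$, and $U\le hG_t$ gives
$U_j^{p-1}\le h^{p-1}g_j/t\le h^{p-1}\phi/t$. The right side is thus at most
$C(\sqrt t+h(t)^{p-1})\phi/t$. Because $h(t)\to0$, this is at most $\phi/(2t)$
after decreasing $T$. Both differential inequalities follow.
\end{proof}

\subsection{The bounded-domain theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cores}]
For $0<s<T$, let $u^s$ be the solution of the Dirichlet problem whose value at
time $s$ is $\max\{Z-\phi,\min\{0,Z+\phi\}\}$. This datum is continuous, vanishes
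on $\partial\Omega$ and lies between the barriers. By Lemma~\ref{lem:barrier},
(A1) and (A2), $u^s$ exists on $[s,T]$ and $|u^s-Z|\le\phi$ there. By (A3), along
a sequence $s\downarrow0$ the functions $u^s$ converge locally uniformly in
$(0,T]\times\Omega$ to a function $u$ with
\begin{equation}\label{eq:close}
 \Bigl|u-V-\sum_{j=1}^k\sigma_jU_j\Bigr|\le\phi,\qquad
 \|\phi(t)\|_\infty\le k+1,\qquad\|\phi(t)\|_{L^1(\Omega)}\le C\sqrt t.
\end{equation}
Duhamel's formula between two positive times passes to the limit by dominated
convergence. By (A1), $u$ is a classical solution for $t>0$, continuous up to
$\partial\Omega$ and zero there.

By \eqref{eq:close}, $\|u(t)-V(t)\|_1\le km(t)+C\sqrt t\to0$, so
$u\in C([0,T];L^1(\Omega))$ with $u(0)=u_0$. Moreover,
$|F(u)|\le C(1+\sum_jU_j^p)$, which is integrable on $(0,T)\times\Omega$. We may
therefore let the initial time in Duhamel's formula tend to $0$, and this gives
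\eqref{eq:mild}.

Property (i) was noted above, and (ii) follows from \eqref{eq:close} and
\eqref{eq:bounds}. As $t\downarrow0$, \eqref{eq:close} and \eqref{eq:gauss} give
$u(t,x_j)=\sigma_jU(t,0)+O(1)$. Since $V$ is bounded, \eqref{eq:asymp} yields
(iii) and (iv). At every point $x$ that is not a core, $u(t,x)$ stays bounded as
$t\downarrow0$. Thus $u$ determines the cores and their signs.
\end{proof}

\section{Further remarks and comparison with earlier work}\label{sec:remarks}

\subsection{The Lyapunov--Perron construction}

The three theorems are due to Torebek \cite{To}, apart from the sharper Gaussian
estimates and the removal of the sign condition. So are the amplitude law
$tm'\sim\kappa m^p$ for this solution and the idea of placing signed cores on a
bounded background. As he points out, the same law with the opposite sign governs
the large-time behavior of the absorption problem \cite{GKS}.

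To our knowledge, the only previous proof is the one in \cite{To}. It establishes
a spectral gap for the Ornstein--Uhlenbeck semigroup in weighted supremum norms,
and then solves a coupled system for the Gaussian and mean-zero components by
contraction. Positivity requires a further approximation by solutions with
Gaussian data. Here such solutions are the starting point, and
Lemma~\ref{lem:key} replaces the weighted theory and the contraction. On bounded
domains, Lemma~\ref{lem:barrier} replaces the cutoffs, the gradient bounds, a
second contraction and a separate treatment of $N=1$. The subsequent papers
\cite{To2,Hi} concern complete blow-up and the solvability threshold for singular
data at the same exponent.

\subsection{Sources of the ideas}

The logarithmic growth of the mass in Proposition~\ref{prop:limit} is the
mechanism of Weissler's proof of blow-up at the Fujita exponent \cite{W81}.
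Obtaining an orbit that leaves an unstable equilibrium by shifting nearby orbits
to their exit times is a standard device in dynamical systems; see
\cite{Ma,Po,DH}. Applying the maximum principle to a first-order expression such
as $J$ follows Friedman and McLeod \cite{FM}, and $2t\partial_{x_1}+x_1$ is the
classical Galilean symmetry of the heat equation. Step~2 of
Section~\ref{sec:rigid} is the usual weighted estimate of center manifold theory
\cite{He}, carried out in $L^1$. Related estimates for differences of heat
kernels appear in \cite{To,Hi}.

\subsection{Scope of the rigidity result}

The hypothesis of \cite[Theorem~1.5]{To} is that
$v(\tau,y)=e^{N\tau/2}u(e^\tau,e^{\tau/2}y)$ has one sign and tends to zero, as
$\tau\to-\infty$, in the norm $\sup_ye^{\theta|y|^2/4}|v|$ for some $0<\theta<1$.
This implies \eqref{eq:class} with $c=\theta/4$, and \eqref{eq:rate} gives the
expansion in part (i) of that theorem for every such $\theta$. Parts (ii) and
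(iii) identify $v$ with time translates of the Lyapunov--Perron orbits. Those
orbits satisfy \eqref{eq:class} by construction, so by Theorem~\ref{thm:rigid}
they too are rescalings of $U$. We make no claim about zero-trace solutions
outside the class \eqref{eq:class}.

\appendix
\section{Standard facts about bounded solutions}

The following facts can be found in \cite[Section~15 and Appendices~B, E, F]{QS}
and \cite[Chapter~IV]{LSU}. None of them depends on the value of $p>1$.

\begin{enumerate}[label=\textup{(A\arabic*)}]
\item \emph{Local theory.} For $u_0\in L^\infty(D)$, equation \eqref{eq:mild} has
a unique maximal solution that is bounded on compact subintervals of
$[0,T_{\max})$. If $T_{\max}<\infty$, this solution is unbounded. After its
initial time, a bounded solution of \eqref{eq:mild} is classical, smooth where it
is nonzero, and continuous up to $\partial D$ with zero boundary values. It is
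continuous up to the initial time if $u_0$ is continuous on $\overline D$ and
vanishes on $\partial D$. Conversely, a bounded classical solution with zero
boundary values satisfies Duhamel's formula.

\item \emph{Maximum principle.} Let $E$ be $\R^N$, a half-space or $\Omega$. Let
$w$ be bounded and continuous on $[s,T]\times\overline E$ and satisfy
$w_t-\Delta w\le qw$ classically in $(s,T]\times E$, with $q$ bounded. If $w\le0$
at $t=s$ and on $\partial E$, then $w\le0$. Since $F$ is locally Lipschitz, this
gives comparison for bounded subsolutions and supersolutions of \eqref{eq:main}.

\item \emph{Compactness.} Let $u_n$ be classical solutions of \eqref{eq:main} on
$[s_n,T]\times D$, with $s_n\downarrow0$, that are uniformly bounded on each
compact subset of $(0,T]\times D$ for large $n$. By the interior $L^r$ and
Schauder estimates, a subsequence converges in
$C^{1,2}_{\rm loc}((0,T]\times D)$ to a classical solution.
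\end{enumerate}

\end{document}
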